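\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal X}
\setlist{itemsep=2pt,topsep=4pt}

\title{A short proof of the correlation distribution\\ for the Niho exponent $5q-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q=2^m$ with $m$ even. Xia, Li, Zeng and Helleseth recently found the cross-correlation distribution between a binary m-sequence of period $q^2-1$ and its decimation by $d=s(q-1)+1$, where $4s\equiv5\pmod{q+1}$. We give a short, self-contained proof of their theorem. One substitution on the unit circle replaces the theory of self-conjugate-reciprocal polynomials. The resulting character sums are computed by comparing two projections of a cubic surface. Of the three mixed Kloosterman sums in the original proof, only the easiest has to be evaluated, and the other two come out as by-products.
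\end{abstract}

\section{Introduction}\label{sec:intro}

Let $q=2^m$, let $\xi$ be a primitive element of $\F_{q^2}$, and let $\Tr_n$ denote the absolute trace of $\F_{2^n}$. The cross-correlation function between a binary m-sequence of period $q^2-1$ and its $d$-decimation is
\begin{equation}\label{eq:C}
C_d(\tau)=\sum_{x\in\F_{q^2}^*}(-1)^{\Tr_{2m}(x^d+\xi^\tau x)},\qquad 0\le\tau<q^2-1 .
\end{equation}
For $d=s(q-1)+1$, Niho~\cite{Niho} showed that $C_d(\tau)$ is governed by the number of roots of a sparse polynomial in the unit circle $U=\{u\in\F_{q^2}:u^{q+1}=1\}$, and he found the distribution for $s=2$. The case $s=3$ was settled in~\cite{DFHR,Xia2016}. For $s=4$, Helleseth, Katz and Li~\cite{HKL} restricted the possible values, and Xiong and Yan~\cite{XY} computed their frequencies.

Xia, Li, Zeng and Helleseth~\cite{XLZH} then treated the case $4s\equiv5\pmod{q+1}$, in which $4d\equiv5q-1\pmod{q^2-1}$. Their result involves the Kloosterman sum $K(c)=\sum_{x\in\F_q^*}(-1)^{\Tr_m(x+c/x)}$.

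\begin{theorem}[{\cite[Theorem 1.1]{XLZH}}]\label{thm:main}
Let $m\ge2$ be even, $q=2^m$, and $d=s(q-1)+1$ with $4s\equiv5\pmod{q+1}$. Put $\sigma=(-1)^{m/2}$, $k=K(1)$ and $\ell=K(\omega)$, where $\omega$ is a primitive element of $\F_4$. Then every value of $C_d(\tau)$ has the form $q(i-1)-1$ with $0\le i\le6$, and this value occurs $N_i$ times, where
\begin{align*}
144N_0&=53q^2+(52\sigma-135)q-8k^2-9k+9\ell^2-10,\\
120N_1&=44q^2+(131-88\sigma)q+20k^2+15k-24\ell^2-101,\\
16N_2&=3q^2+(4\sigma-5)q-2k^2+k+3\ell^2,\\
36N_3&=2q^2+(4\sigma+9)q-2k^2-9k-7,\\
48N_4&=q^2+(4\sigma-11)q+4k^2+3k-3\ell^2+2,\\
8N_5&=q+1+k,\\
720N_6&=q^2+(9-52\sigma)q-10k^2-45k+9\ell^2-44 .
\end{align*}
\end{theorem}

The proof in~\cite{XLZH} first develops splitting criteria for self-conjugate-reciprocal polynomials. It uses them to express $N_4$ and $N_6$ through eight character sums, which lead to three mixed Kloosterman sums. The first of these is evaluated directly, the second requires two further auxiliary sums, and the value of the third is taken from~\cite[Lemmas B.3 and B.9]{XY}.

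We keep the outline of that proof and remove its two heavy parts. First, we parametrize ordered quadruples in $U$ so that they can be counted from a single $3\times3$ linear system. No splitting criterion for quartics is needed. Second, we sum over the whole surface $x+y+z=xyz$ and project it to a plane in two ways. Comparing the projections shows that each of the two fully symmetric sums is, up to a multiple of $q$, three times a sum that is already known. This disposes of the second and third mixed sums together. Beyond character orthogonality, the only results we quote are the classical root criteria for quadratics and cubics.

Several ingredients come from earlier work. Counting four-element sets of roots is an idea of Xiong and Yan~\cite{XY}, who invert their resolvent map by a substitution equivalent to our~\eqref{eq:param}. The surface, the four trace conditions on it, the value of $N_5$, the sum--product substitution and the identities of Lemma~\ref{lem:K} appear in~\cite{XLZH}. That paper also applies the cubic criterion to one of the two symmetric sums. Whatever we use from these two papers is proved below.

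Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:roots} reduces the theorem to two sums over the surface, and Section~\ref{sec:sums} evaluates them. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We keep the notation of Theorem~\ref{thm:main} and set $\eps=(1-\sigma)/2$, $\bar a=a^q$ and $\chi(c)=(-1)^{\Tr_m(c)}$. Then
\[
\chi(c^2)=\chi(c),\qquad \chi(1)=1,\qquad \chi(\omega)=\chi(\omega^2)=\sigma .
\]
The order $q+1$ of $U$ is prime to $6$, and it is divisible by $5$ exactly when $\eps=1$. Summation variables lie in $\F_q$ unless another range is given, and $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed condition holds or not.

For $b\in\F_q^*$ and $c\in\F_q$, the quadratic $X^2+bX+c$ has $1+\chi(c/b^2)$ roots in $\F_q$. Hence, for $w\in\F_q^*$,
\begin{equation}\label{eq:quad}
t+t^{-1}=w\ \text{ has $1+\chi(1/w)$ solutions in $\F_q$ and $1-\chi(1/w)$ solutions in $U$.}
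\end{equation}
For $b\in\F_q$ and $c\in\F_q^*$, the cubic $X^3+bX+c$ is separable. Since $m$ is even, \cite[Theorem 1]{Williams} says that
\begin{equation}\label{eq:cubic}
X^3+bX+c\ \text{ has exactly one root in $\F_q$}\iff\chi(b^3/c^2)=-1 .
\end{equation}

\subsection{Kloosterman sums}

Write $K(A,B)=\sum_{x\ne0}\chi(Ax+B/x)$. Directly from the definitions,
\begin{equation}\label{eq:Kbasic}
K(A,B)=K(AB)+q[A=B=0],\quad K(0)=-1,\quad K(c^2)=K(c),\quad \sum_cK(c)=0 .
\end{equation}
Throughout the paper we put $\Theta=k^2+2\sigma q$.

\begin{lemma}\label{lem:K}
The following identities hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\displaystyle\sum_{v\ne0}K(v+1+v^{-1})=\sum_{c\ne0}\chi(1/c)K(c+1)=\ell^2$.
\item $\displaystyle\sum_{v\ne0,1}K\Bigl(1+\frac1{v^2+v}\Bigr)=\ell^2-k$ \ and \ $\displaystyle\sum_{v\ne0}K(v^2+v+1)=q-k$.
\item $\displaystyle\sum_{x\ne0}\chi(1/x)K(x^3+x)=\Theta$.
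\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in\{1,\omega\}$ and $t=a+a^{-1}$. In the double sum
\[
K(a)^2=K(a)K(a^{-1})=\sum_{x,y\ne0}\chi\bigl(x+a/x+y+1/(ay)\bigr)
\]
put $x=avy$ and sum over $y$. This gives $\sum_{v\ne0}K(av+1,v^{-1}+a^{-1})$. By \eqref{eq:Kbasic} and \eqref{eq:quad},
\begin{equation}\label{eq:square}
K(a)^2-q[a=1]=\sum_{v\ne0}K(t+v+v^{-1})=\sum_{c\ne0}\chi(1/c)K(t+c).
\end{equation}
The case $a=\omega$ is (i).

The first sum in (ii) equals $\sum_{c\ne0}(1+\chi(1/c))K(1+c)=-k+\ell^2$. The second, with the term $v=0$ added, equals $\sum_{y\ne0}\chi(y+1/y)\sum_v\chi(y(v^2+v))=q$, because the inner sum is $q[y=1]$.

For (iii), we first compute
\[
\sum_{x\ne0}K(x^3+x)=\sum_{y\ne0}\chi(1/y)\sum_{x\ne0}\chi(xy+x^2/y)
=\sum_{y\ne0}\chi(1/y)\bigl(q[y^3=1]-1\bigr)=(1+2\sigma)q+1 .
\]
Next, cubing permutes $U\setminus\{1\}$, so \eqref{eq:quad} and the case $a=1$ of \eqref{eq:square} give
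\[
\sum_{x\ne0}\bigl(1-\chi(1/x)\bigr)K(x^3+x)=\sum_{u\in U\setminus\{1\}}K(u^3+u^{-3})
=\sum_{x\ne0}\bigl(1-\chi(1/x)\bigr)K(x)=1+q-k^2 .
\]
Subtracting the second display from the first proves (iii).
\end{proof}

\subsection{The key polynomial}

For $a\in\F_{q^2}$, let $N(a)$ be the number of distinct roots in $U$ of
\[
P_a(X)=X^6+aX^5+\bar aX+1 .
\]
Niho's reduction~\cite{Niho} runs as follows. Each $x\in\F_{q^2}^*$ is uniquely $yu^2$ with $y\in\F_q^*$ and $u\in U$. Since $d\equiv1\pmod{q-1}$ and $2d\equiv-3\pmod{q+1}$, we have $x^d=yu^{-3}$. Therefore
\[
\Tr_{2m}(x^d+ax)=\Tr_m\bigl(y(u^3+u^{-3}+au^2+\bar au^{-2})\bigr)=\Tr_m\bigl(yu^{-3}P_a(u)\bigr).
\]
Summing over $y$ and $u$ in \eqref{eq:C} gives $C_d(\tau)=q(N(\xi^\tau)-1)-1$. So the values of $C_d$ have the stated form, and $N_i$ is the number of $a\ne0$ with $N(a)=i$. Note that $N(0)=1$.

\begin{lemma}\label{lem:two}
\begin{enumerate}[label=\textup{(\roman*)}]
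\item Any two distinct elements of $U$ are roots of exactly one polynomial $X^6+aX^5+a'X+1$ over $\F_{q^2}$, and this polynomial has $a'=\bar a\ne0$.
\item For $a\ne0$, $P_a$ has at most one repeated root. If it has one in $U$, then $a\in\F_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The linear system $au_j^2+a'u_j^{-2}=u_j^3+u_j^{-3}$ $(j=1,2)$ has determinant $(u_1/u_2+u_2/u_1)^2\ne0$. If $(a,a')$ solves it, then so does $(\overline{a'},\bar a)$. Hence $a'=\bar a$, and $a\ne0$ because $N(0)=1$.

(ii) The derivative $P_a'=aX^4+\bar a$ has only one distinct root, and $P_a=X^6+1+XP_a'$. A repeated root $u\in U$ thus satisfies $u^6=1$. So $u=1$ and $a=\bar a$.
\end{proof}

\section{Counting roots in the unit circle}\label{sec:roots}

\subsection{The distribution in terms of $N_4$, $N_5$, $N_6$}

\begin{proposition}\label{prop:moments}
We have
\begin{align*}
N_0&=\tfrac13q(q-1)-2\eps q+N_4+4N_5+10N_6,\\
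N_1&=\tfrac12q(q-1)+6\eps q-1-4N_4-15N_5-36N_6,\\
N_2&=q-6\eps q+6N_4+20N_5+45N_6,\\
N_3&=\tfrac16q(q-1)+2\eps q-4N_4-10N_5-20N_6 .
\end{align*}
\end{proposition}

\begin{proof}
Put $M_j=\sum_i\binom ijN_i$. The formulas are the solution of the triangular system
\[
M_0=q^2-1,\quad M_1=q(q+1)-1,\quad M_2=\tfrac12q(q+1),\quad M_3=\tfrac16q(q-1)+2\eps q,
\]
which we now establish. The value of $M_0$ is clear. Each $u\in U$ is a root of $P_a$ for $q$ values of $a$, and removing the pair $(a,u)=(0,1)$ gives $M_1$. Lemma~\ref{lem:two}(i) gives $M_2$.

Every three-element subset of $U$ is uniquely $\{\mu u_1,\mu u_2,\mu u_3\}$ with $\mu\in U$ and $u_1u_2u_3=1$. So there are $q(q-1)/6$ sets $\{u_1,u_2,u_3\}$ with product $1$. Write $\prod(X+u_j)=X^3+\alpha X^2+\bar\alpha X+1$. The remainder of $X^5$ modulo this cubic has $X^2$-coefficient $\alpha^3+1$, so
\[
D:=\det(u_j^{-3},u_j^{-2},u_j^2)=\det(1,u_j,u_j^5)=(\alpha^3+1)\prod_{i<j}(u_i+u_j).
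\]
By Lemma~\ref{lem:two}(i) and its proof, the points $y_j=\mu u_j$ are roots of a common $P_a$ if and only if $\det(y_j^3+y_j^{-3},y_j^2,y_j^{-2})=0$, that is, $\mu^3\bar D=\mu^{-3}D$. This holds for exactly one $\mu$ if $\alpha^3\ne1$, and for all $q+1$ values of $\mu$ if $\alpha^3=1$. In the latter case $\alpha\in\F_q$ and the cubic is $(X+1)(X^2+(\alpha+1)X+1)$. By \eqref{eq:quad}, it has three distinct roots in $U$ exactly when $\alpha\ne1$ and $\sigma=-1$. So $2\eps$ sets have $\alpha^3=1$, which gives $M_3$.
\end{proof}

For $a\in\F_q$ we have $P_a=(X+1)^2Q_a$, where $Q_a=X^4+aX^3+X^2+aX+1$ and $Q_a(1)=1$.

\begin{proposition}\label{prop:N5}
Exactly $N_5$ of the quartics $Q_a$, $a\in\F_q$, have four distinct roots in $U$, and
\begin{equation}\label{eq:N5}
8N_5=\sum_{t\ne0}\bigl(1-\chi(t)\bigr)\bigl(1-\chi(1/t)\bigr)=q+1+k .
\end{equation}
\end{proposition}

\begin{proof}
The roots of $P_a$ have product $1$. So if $N(a)=5$, the sixth root lies in $U$ and is a repeated root, and $a\in\F_q$ by Lemma~\ref{lem:two}(ii). This proves the first claim. Now $Q_a=X^2(w^2+aw+1)$ with $w=X+X^{-1}$. By \eqref{eq:quad}, $Q_a$ has four distinct roots in $U$ if and only if $a=t+t^{-1}$ for some $t\in\F_q^*$ with $\chi(t)=\chi(1/t)=-1$. Each such $a$ comes from two values of $t$.
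\end{proof}

\subsection{Two identities for $N_4$ and $N_6$}

Consider the surface
\[
\X=\{(x,y,z)\in(\F_q^*)^3:\ x+y+z=xyz\}.
\]
On $\X$ put $r=xyz$ and $e=xy+yz+zx$, and define
\begin{gather*}
\chi_1=\chi\Bigl(\frac{1+r}x\Bigr),\quad \chi_2=\chi\Bigl(\frac{1+r}y\Bigr),\quad \chi_3=\chi\Bigl(\frac{1+r}z\Bigr),\quad \chi_4=\chi(e+r),\\
\Omega=(1-\chi_1)(1-\chi_2)(1-\chi_3).
\end{gather*}
For a function $\psi$ on $\X$, let $S(\psi)$ be the sum of its values.

\begin{proposition}\label{prop:four}
We have
\[
S(\Omega)=24N_4+144N_5+360N_6-24\eps q\qquad\text{and}\qquad S(\Omega)+S(\Omega\chi_4)=48N_4 .
\]
\end{proposition}

\begin{proof}
Call $(u_1,u_2,u_3,u_4)\in U^4$ \emph{good} if its entries are distinct roots of some $P_a$. Then $a$ is unique, so there are $24N_4+120N_5+360N_6$ good quadruples, and $24N_4$ of them have $N(a)=4$. We count them again by writing
\begin{equation}\label{eq:param}
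(u_1,u_2,u_3,u_4)=\mu\Bigl(t_1t_2t_3,\ \frac{t_1}{t_2t_3},\ \frac{t_2}{t_1t_3},\ \frac{t_3}{t_1t_2}\Bigr),\qquad \mu,t_1,t_2,t_3\in U .
\end{equation}
This is a bijection of $U^4$, since $\mu^4=u_1u_2u_3u_4$, $(\mu t_j)^2=u_1u_{j+1}$, and $|U|$ is odd. Put $w_j=t_j+t_j^{-1}\in\F_q$. The $u_i$ are distinct if and only if the $w_j$ are, and we assume this. Expanding gives
\[
Q:=\prod_{i=1}^4(X+u_i/\mu)=X^4+\alpha X^3+b^2X^2+\bar\alpha X+1,
\]
where
\[
b=w_1+w_2+w_3,\qquad \alpha+\bar\alpha=w_1w_2w_3,\qquad \alpha\bar\alpha=(w_1w_2+w_2w_3+w_3w_1)^2 .
\]

By Lemma~\ref{lem:two}(i), the quadruple is good if and only if there is a cofactor $G=\mu^6X^2+\gamma X+1$ for which $QG$ has no terms in $X^4,X^3,X^2$. In that case $QG=P_a(\mu X)$. The condition reads
\begin{equation}\label{eq:system}
\begin{pmatrix}1&\alpha&b^2\\ \alpha&b^2&\bar\alpha\\ b^2&\bar\alpha&1\end{pmatrix}
\begin{pmatrix}1\\ \gamma\\ \mu^6\end{pmatrix}=0 .
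\end{equation}
The determinant is $(\alpha+\bar\alpha+b^3+b)^2$, so we may assume that
\begin{equation}\label{eq:det}
w_1w_2w_3=b^3+b .
\end{equation}
Then $b\ne0$, for otherwise one $w_j$ would vanish and the other two would coincide.

\smallskip
\emph{Case 1: $b=1$.} Here $\alpha\in\F_q$ and $Q=Q_\alpha$, so there are $N_5$ possible quartics $Q$. The system becomes $\gamma=\alpha(1+\mu^6)$ and $(1+\alpha)^2(1+\mu^6)=0$. It is solvable exactly when $\mu=1$ or $\alpha=1$. The quartic $Q_1=(X^5+1)/(X+1)$ has its roots in $U$ exactly when $\eps=1$. This case therefore gives $24(N_5+\eps q)$ good quadruples. All of them have $N(a)\ge5$, because $G(1)=0$ and $Q(1)=1$.

\smallskip
\emph{Case 2: $b\ne0,1$.} Here $\alpha\notin\F_q$. The matrix in \eqref{eq:system} has the nonzero minor $1+b^4$, and its kernel is spanned by $(\bar\alpha+b,\,1+b^2,\,\alpha+b)$. Thus each triple $(t_1,t_2,t_3)$ yields exactly one good quadruple, given by $\mu^6=(\alpha+b)/(\bar\alpha+b)$ and $\gamma=(1+b^2)/(\bar\alpha+b)$. With $Y=\mu^3X$ the cofactor is $G=Y^2+Y/\kappa+1$, where
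\[
\kappa=\frac{\sqrt{(\alpha+b)(\bar\alpha+b)}}{1+b^2}=\frac{w_1w_2+w_2w_3+w_3w_1+b^2}{(1+b)^2}\in\F_q^* .
\]
By \eqref{eq:quad}, $G$ has $1-\chi(\kappa)$ distinct roots in $U$. By Lemma~\ref{lem:two}(ii), at most one of them is a root of $Q$. Hence $N(a)=4$ if and only if $\chi(\kappa)=1$.

Now put $(x,y,z)=(w_1,w_2,w_3)/(1+b)$. Then \eqref{eq:det} becomes $x+y+z=xyz$, and $1+r=1/(1+b)$. So the triples $(w_1,w_2,w_3)\in\F_q^3$ with distinct entries that satisfy \eqref{eq:det} and $b\ne0,1$ correspond bijectively to the points of $\X$ with distinct coordinates and $r\ne1$. Under this correspondence $\chi(1/w_j)=\chi_j$ and $\chi(\kappa)=\chi(e+r^2)=\chi_4$. By \eqref{eq:quad}, each such point comes from exactly $\Omega$ triples $(t_1,t_2,t_3)$. Also $\Omega=0$ when $r=1$. The points with distinct coordinates therefore contribute
\[
24N_4+120N_5+360N_6-24(N_5+\eps q)
\]
to $S(\Omega)$, and $48N_4$ to $S(\Omega(1+\chi_4))$.

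\smallskip
The other points of $\X$ are the permutations of $(t,1,1)$ with $t\ne0$. There $\chi_4=\chi(t)$ and $\Omega=2(1-\chi(t))(1-\chi(1/t))$, which vanishes at $t=1$. By \eqref{eq:N5}, these points contribute $48N_5$ to $S(\Omega)$ and $0$ to $S(\Omega(1+\chi_4))$.
\end{proof}

\section{Determination of the frequencies}\label{sec:sums}

Put $\delta=\chi_1\chi_2\chi_3=\chi(e+e/r)$. By the symmetry of $\X$, for $\phi\in\{1,\chi_4\}$,
\begin{equation}\label{eq:expand}
S(\Omega\phi)=S(\phi)-3S(\chi_1\phi)+3S(\chi_2\chi_3\phi)-S(\delta\phi).
\end{equation}
We compute the sums on the right from the projections $(x,y,z)\mapsto(x,yz)$ and $(x,y,z)\mapsto(r,e)$.

\subsection{The first projection}

Write $yz=v^2$, $g=v+1$ and $h=v^2+v+1$. On $\X$ we have $y+z=xg^2$, so
\begin{equation}\label{eq:re}
r=xv^2,\qquad e=v^2+x^2g^2 .
\end{equation}
Replacing squares by their square roots inside $\chi$, we get
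\begin{equation}\label{eq:xv}
\chi_1=\chi(v+1/x),\qquad \chi_2\chi_3=\chi(ghx/v^2),\qquad \chi_4=\chi(v+hx).
\end{equation}
So each of the eight functions in \eqref{eq:expand} has the form $\psi=\chi(cv+Ax+B/x)$, where $c,B\in\{0,1\}$ and $A$ depends only on $v$. We use this formula to define $\psi$ for all $(x,v)\in(\F_q^*)^2$.

The elements $y,z$ are the roots of $X^2+xg^2X+v^2$. Hence there are $1+\chi(v/(g^2x))$ points of $\X$ above $(x,v)$ if $v\ne1$, and there is one if $v=1$. Summing over $x$ gives $S(\psi)=I(\psi)+J(\psi)$, where $B'=B+v/g^2$ and
\[
I(\psi)=\sum_{x,v\ne0}\psi=\sum_{v\ne0}\chi(cv)K(A,B),\qquad
J(\psi)=\sum_{v\ne0,1}\chi(cv)K(A,B').
\]

\begin{lemma}\label{lem:table}
There is an integer $R$ for which the following table holds.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc|cc}
\psi&c&A&B&B'&I(\psi)&J(\psi)\\ \hline
1&0&0&0&v/g^2&(q-1)^2&2-q\\
\chi_1&1&0&1&h/g^2&1&2\sigma q+2\\
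\chi_2\chi_3&0&gh/v^2&0&v/g^2&2q+1&\ell^2-k\\
\delta&1&gh/v^2&1&h/g^2&\Theta&2\sigma q+R\\
\chi_4&1&h&0&v/g^2&2\sigma q+1&\Theta+1\\
\chi_1\chi_4&0&h&1&h/g^2&q-k&2q+\ell^2-k\\
\chi_2\chi_3\chi_4&1&h^2/v^2&0&v/g^2&2\sigma q+1&R\\
\delta\chi_4&0&h^2/v^2&1&h/g^2&\ell^2&\text{not needed}
\end{array}
\]
\end{lemma}

\begin{proof}
The left part follows from \eqref{eq:xv}. For the right part we apply \eqref{eq:Kbasic}, noting that $h$ vanishes at $v=\omega,\omega^2$. When one argument of $K$ is identically zero, the entry follows at once from $K(0)=-1$ and $\sum_{v\ne0}\chi(v)=-1$. Eight entries remain. Among them, the two arguments vanish simultaneously only in $J(\delta)$ and $J(\chi_1\chi_4)$, which produces the terms $2\sigma q$ and $2q$. The shift $v\mapsto v+1$ interchanges $v$ and $g$ and fixes $h$ and $\chi(v)$.
\begin{itemize}
\item In $J(\chi_2\chi_3)$ and $I(\chi_1\chi_4)$ the products of the arguments are $1+1/(v^2+v)$ and $h$. These are the sums in Lemma~\ref{lem:K}(ii).
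\item In $I(\delta\chi_4)$ the product is $(h/v)^2$, so Lemma~\ref{lem:K}(i) gives $\ell^2$. In $J(\chi_1\chi_4)$ it is $(h/g)^2$, so the shift gives the same sum without its term $K(1)=k$ at $v=1$.
\item Since $gh=v^3+1$, we have $\delta=\chi(1/x+(x^2+1)v^2+x/v^2)$. Summing over $v$ first gives $I(\delta)=\sum_{x\ne0}\chi(1/x)K(x^3+x)=\Theta$ by Lemma~\ref{lem:K}(iii). The shift turns $J(\chi_4)$ into $I(\delta)$ without its term $-1$ at $v=1$.
\item In $J(\delta)$ and $J(\chi_2\chi_3\chi_4)$ the products are $h^2/(v^2g)$ and $h^2/(vg^2)$. The shift interchanges them, and we call the common sum $R$.\qedhere
\end{itemize}
\end{proof}

\subsection{The second projection}

The two sums still missing are those of the symmetric functions $\delta$ and $\delta\chi_4$. The next lemma shows that both are essentially $3I(\psi)$.

\begin{lemma}\label{lem:triple}
We have $S(\delta)=3\Theta-2q$ and $S(\delta\chi_4)=3\ell^2+q$.
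\end{lemma}

\begin{proof}
Let $(r,e)\in\F_q^*\times\F_q$. The points of $\X$ above $(r,e)$ are the ordered triples in $\F_q$ that list the roots, with multiplicity, of
\[
f=X^3+rX^2+eX+r .
\]
Let $n$ be the number of distinct roots of $f$ in $\F_q$. Put $w=e+1$, and let
\[
\eta=\chi\Bigl(\frac{(e+r^2)^3}{r^2w^2}\Bigr)\quad\text{if }w\ne0,\qquad \eta=0\quad\text{if }w=0 .
\]
The number of points above $(r,e)$ is $2n-1+\eta$. Indeed, if $w\ne0$, then $f(X+r)=X^3+(e+r^2)X+rw$, and \eqref{eq:cubic} shows that $(n,\eta)$ is $(3,1)$, $(1,-1)$ or $(0,1)$. If $w=0$, then $f=(X+r)(X+1)^2$, and there are $3$ points or $1$ point according as $n=2$ or $n=1$.

Let $\psi$ be $\delta=\chi(e+e/r)$ or $\delta\chi_4=\chi(r+e/r)$. Formula \eqref{eq:re} is a bijection from the pairs $(x,v)\in(\F_q^*)^2$ to the triples $(r,e,x)$ with $r\ne0$ and $f(x)=0$. It carries the expression for $\psi$ in $(x,v)$ to the one in $(r,e)$. So $\sum n\psi=I(\psi)$, and
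\begin{equation}\label{eq:key}
S(\psi)=2I(\psi)-\sum_{r\ne0,\,e}\psi+\sum_{r\ne0,\,w\ne0}\eta\psi .
\end{equation}
By orthogonality in $e$, the middle sum is $q$ for $\psi=\delta$ and $0$ for $\psi=\delta\chi_4$.

For the last sum, expand the cube of $e+r^2=w+(r+1)^2$ and take square roots of the second and fourth terms:
\[
\eta=\chi\Bigl(\frac w{r^2}+\frac{(r+1)^2}{r^2}+\frac{(r+1)^4}{r^2w}+\frac{(r+1)^6}{r^2w^2}\Bigr)
=\chi\Bigl(\frac w{r^2}+\frac{r+1}r+\frac{(r+1)^3}{r^2w}\Bigr).
\]
It follows that
\[
\eta\delta=\chi\Bigl(\frac{r^2+r+1}{r^2}\,w+\frac{(r+1)^3}{r^2w}\Bigr),\qquad
\eta\delta\chi_4=\chi\Bigl(r+\frac{r+1}{r^2}\,w+\frac{(r+1)^3}{r^2w}\Bigr).
\]
Summing the second expression over $w$ and using Lemma~\ref{lem:K}(i), we obtain
\[
\sum\eta\delta\chi_4=q+\sum_{r\ne0}\chi(r)K(1+1/r)=q+\ell^2 .
\]
In the first expression, for $r\ne1$, substitute $w=(r+1)x^2$. It becomes
\[
\chi\Bigl(\frac1x+x^2r+\frac{x+x^{-1}}r\Bigr).
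\]
At $r=1$ this new expression has sum $q-1$ over $x\ne0$, whereas $\eta\delta=\chi(w)$ has sum $-1$ over $w\ne0$. Summing over $r$ first and using Lemma~\ref{lem:K}(iii), we obtain
\[
\sum\eta\delta=\sum_{x\ne0}\chi(1/x)K(x^3+x)-q=\Theta-q .
\]
Now insert these values, together with $I(\delta)=\Theta$ and $I(\delta\chi_4)=\ell^2$, into \eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The table shows that $S(\chi_2\chi_3\chi_4)=S(\delta)-\Theta+1$. So Lemmas~\ref{lem:table} and~\ref{lem:triple} give all eight sums:
\begin{align*}
S(1)&=q^2-3q+3,& S(\chi_4)&=\Theta+2\sigma q+2,\\
S(\chi_1)&=2\sigma q+3,& S(\chi_1\chi_4)&=3q+\ell^2-2k,\\
S(\chi_2\chi_3)&=2q+1+\ell^2-k,& S(\chi_2\chi_3\chi_4)&=2\Theta-2q+1,\\
S(\delta)&=3\Theta-2q,& S(\delta\chi_4)&=3\ell^2+q .
\end{align*}
With $\Theta=k^2+2\sigma q$, formula \eqref{eq:expand} yields
\begin{align*}
S(\Omega)&=q^2+(5-12\sigma)q-3k^2-3k+3\ell^2-3,\\
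S(\Omega\chi_4)&=16(\sigma-1)q+7k^2+6k-6\ell^2+5 .
\end{align*}
Propositions~\ref{prop:N5} and~\ref{prop:four} now give $8N_5=q+1+k$ and
\[
48N_4=S(\Omega)+S(\Omega\chi_4),\qquad 720N_6=S(\Omega)-S(\Omega\chi_4)-288N_5+48\eps q .
\]
These are the stated values of $N_4$, $N_5$ and $N_6$. Substituting them into Proposition~\ref{prop:moments} gives the stated values of $N_0,\dots,N_3$.\qed

\begin{remark}
In the notation of~\cite{XLZH}, the integer $R$ is the mixed sum $\mathbf K_2$, and the omitted entry of the table is $2q+\mathbf K_3$. Lemma~\ref{lem:triple} therefore returns $\mathbf K_2=2k^2+2(\sigma-1)q$, as well as the evaluation $\mathbf K_3=2\ell^2-q$ that~\cite{XLZH} takes from~\cite{XY}.
\end{remark}

\begin{example}
For $m=6$ we have $\sigma=-1$, $k=-9$ and $\ell=11$. Then $S(\Omega)=5328$ and $S(\Omega\chi_4)=-2256$, so $(N_4,N_5,N_6)=(64,7,12)$. This agrees with the machine computation reported in~\cite{XLZH}.
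\end{example}

\section{Conclusion}\label{sec:conclusion}

We have reproved the correlation distribution of Xia, Li, Zeng and Helleseth for every even $m\ge2$. The substitution~\eqref{eq:param} reduces the count of root quadruples to linear algebra. The identity~\eqref{eq:key} links the two projections of the surface $\X$, so that the elementary Lemma~\ref{lem:K} is all that is needed about Kloosterman sums.

\begin{thebibliography}{9}

\bibitem{DFHR}
H. Dobbertin, P. Felke, T. Helleseth and P. Rosendahl, Niho type cross-correlation functions via Dickson polynomials and Kloosterman sums, \emph{IEEE Trans. Inf. Theory} 52 (2006), 613--627.

\bibitem{HKL}
T. Helleseth, D. J. Katz and C. Li, The resolution of Niho's last conjecture concerning sequences, codes, and Boolean functions, \emph{IEEE Trans. Inf. Theory} 67 (2021), 6952--6962.

\bibitem{Niho}
Y. Niho, \emph{Multi-valued cross-correlation functions between two maximal linear recursive sequences}, Ph.D. thesis, University of Southern California, 1972.

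\bibitem{Williams}
K. S. Williams, Note on cubics over $GF(2^n)$ and $GF(3^n)$, \emph{J. Number Theory} 7 (1975), 361--365.

\bibitem{XLZH}
Y. Xia, C. Li, X. Zeng and T. Helleseth, Correlation distribution for a class of Niho exponents via self-conjugate-reciprocal polynomials and Kloosterman sums, arXiv:2611.17506, 2026.

\bibitem{Xia2016}
Y. Xia, N. Li, X. Zeng and T. Helleseth, An open problem on the distribution of a Niho-type cross-correlation function, \emph{IEEE Trans. Inf. Theory} 62 (2016), 7546--7554.

\bibitem{XY}
M. Xiong and H. Yan, On correlation distribution of Niho decimation $d=4(2^m-1)+1$, arXiv:2609.04683, 2026.

\end{thebibliography}

\end{document}
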